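# Jones-Wenzl Relations and Gaplessness of Loop Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the loop gas proposed by Freedman, Nayak, Shtengel, Walker and Wang as a model of doubled $\mathrm{SU}(2)$ Chern-Simons theory is not the ground space of a gapped local Hamiltonian at any level $k\ge 2$. This follows from a theorem in the plane: if the value of a loop is not $\pm1$ and correlations decay exponentially, then the loops are exponentially short. Both results hold for arbitrary nonvanishing local weights and use no information about the phase diagram of the classical loop model.

## 1. Introduction

Doubled $\mathrm{SU}(2)$ Chern-Simons theory has a description in pictures. Its state space on a surface is spanned by multi-curves, subject to two local relations: a contractible loop is worth a number $d$, and a Jones-Wenzl projector is zero [FNWW]. Freedman [F] and Freedman, Nayak, Shtengel, Walker and Wang [FNSWW] proposed to obtain topological phases by declaring the multi-curves on a lattice orthonormal and enforcing these relations with a local Hamiltonian. At level $k=1$ this gives the toric code and the double semion model, which are gapped. In this paper we prove that at each non-Abelian level $k\geq2$, every local Hamiltonian on the honeycomb torus with the proposed ground space is gapless (theorem 5.2). The Hamiltonian need not be frustration-free, translation invariant or of finite range.

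A negative answer has been expected on physical grounds. Freedman, Nayak and Shtengel [FNS] argued that the Jones-Wenzl term does not open a gap when $k=2$. The work closest to ours is that of Troyer, Trebst, Shtengel and Nayak [TTSN]. They observed that for $1<d\le\sqrt2$ the correlation of two plaquette flips is governed by a four-leg function of the loop $\mathrm O(d^2)$ model, and that algebraic decay of this function would exclude a gap by a theorem of Hastings [H1]. The algebraic decay was obtained from simulations and Coulomb gas exponents. The levels $k\ge3$ were set aside because their loops are predicted not to be critical. These arguments take the behavior of the classical model as an input. Only parts of that input have been proved, and it depends on the weights. We know of no earlier proof at any level.

The argument has three parts. First we sharpen the observation of [TTSN] to an identity. There is an operator $O_f$, supported at a face $f$, for which
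$$\langle O_fO_g\rangle=|d^2-1|^2\;\mathbb P(\text{four strands join } f \text{ to } g).$$
When $d\neq\pm1$, a gap therefore makes this probability exponentially small in the distance from $f$ to $g$.

The second part replaces the critical exponents. Decay of correlations makes separated events almost positively correlated. If single strands of length $\ell$ are not exponentially rare, we can line up $4K$ of them and splice them into four strands of length $K\ell$. The cost is $e^{-C\ell}$, with $C$ independent of $K$. For large $K$ this contradicts the identity, so the loops are short (theorem 4.7).

Finally, the ground space on the torus contains states in which every configuration has an essential loop. A gap transmits the presence of this loop down to all large fixed scales, so the loops are not short.

Non-Abelian phases can be realized in other ways, by allowing the curves to branch [LW] or by changing the inner product [Fe]. Gapped Hamiltonians have also been constructed for an individual state with short loops at $d=1$ [MWA]. Thus shortness of loops does not by itself exclude a gap.

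Sections 2 and 3 contain the material on Temperley-Lieb spaces and on gapped Hamiltonians which is used later. Section 4 treats the plane, and section 5 proves the theorem on the torus.

## 2. Temperley-Lieb spaces and loop gases on the torus

This section defines the ground space and singles out a state in it whose amplitudes change by bounded factors under local moves.

We identify the faces of the honeycomb lattice with $\mathbb Z^2$. In cyclic order, the neighbors of the origin are
$$(1,0),\ (0,1),\ (-1,1),\ (-1,0),\ (0,-1),\ (1,-1).$$
Distances are measured in the supremum norm, with each edge placed at one of its two faces in a translation invariant way. The torus $T_L$ is the quotient by $L\mathbb Z^2$.

Each edge carries a qubit, so the sets $x$ of occupied edges form an orthonormal basis. Such a set is a *loop configuration* if every vertex has degree $0$ or $2$. For a finite set $F$ of faces, $x^F$ is obtained from $x$ by flipping the edges of the mod $2$ boundary $\partial F$, and $X_F$ is the corresponding operator. The *legs* of a face are the six edges which share exactly one vertex with it. Translation by $q$ is written $\tau_q$.

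**Definition 2.1.** A *local weight* is a product $w(x)=\prod_q w_0(\tau_qx)$, where $w_0$ is a nowhere vanishing complex function of finitely many edges.

The standard examples are $w=1$ and the edge weight $w(x)=t^{|x|}$.

### 2.2. The Jones-Wenzl relation

Fix a level $k\geq1$ and put $r=k+2$. Let $d=-A^2-A^{-2}$, where $A^4$ is a primitive $r$th root of unity. This covers $d=\pm2\cos(\pi/r)$ and all Galois conjugates. We have $d\ne0$, and $d=\pm1$ exactly when $k=1$.

Let $\mathrm{TL}(T^2)$ be the complex span of isotopy classes of multi-curves in the torus, where a contractible loop may be erased at the cost of a factor $d$. Let $S_k$ be its quotient by all pictures which contain the Jones-Wenzl projector $p_{k+1}$ in a disk. The space $S_k$ is finite dimensional [FNWW]. It is graded by $H_1(T^2;\mathbb Z/2)$, because the terms of each relation agree outside a disk.

**Definition 2.3.** The *loop gas space* $V_L$ consists of the vectors
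$$\sum_x w(x)\,v(x)\,|x\rangle,\qquad v\in S_k^*,$$
where $x$ runs over loop configurations in $T_L$. The orthogonal projection onto $V_L$ is denoted $\Pi$.

Translations are isotopic to the identity, so they fix every vector of $V_L$. Consequently
$$\Pi\,(\tau_qB)\,\Pi=\Pi B\,\Pi \tag{2.1}$$
for every operator $B$. Call a loop configuration *odd* if its mod $2$ homology class is $(1,0)$. Every odd configuration contains an essential loop. The projection onto odd configurations preserves $V_L$, so it commutes with $\Pi$. We write $V_L^{\mathrm{odd}}$ for the image of $V_L$ under this projection.

### 2.4. Curve operators

The skein module of the solid torus modulo $p_{k+1}$ has a basis $e_1,\dots,e_{r-1}$, where $e_j$ is the core colored by $p_{j-1}$. Declare this basis orthonormal, and extend the notation by $e_{-j}=-e_j$ and $e_{j+2r}=e_j$. Pushing a multi-curve in from the boundary defines a linear map $Z$ from $S_k$ to the endomorphisms of this space. It sends $m$ parallel copies of a curve $\gamma$ to $Z(\gamma)^m$. If $\gamma$ has slope $(a,b)$ then, for a suitable orientation,
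$$Z(\gamma)e_j=(-1)^b\big(A^{b(a+2j)}e_{j+a}+A^{b(a-2j)}e_{j-a}\big), \tag{2.2}$$
see [FG] and [AG, Proposition 3.2].

**Lemma 2.5.** *The operators $Z(\gamma)$ of essential simple closed curves are self-adjoint and nonzero, and there are only finitely many of them.*

*Proof.* The right side of (2.2) depends only on $(a,b)$ modulo $4r$. It is the restriction of $U+U^{-1}$ to odd functions on $\mathbb Z/2r$, where $U\delta_j=(-1)^bA^{b(a+2j)}\delta_{j+a}$ is unitary. It remains to check that
$$Z(\gamma)e_1=(-1)^bA^{ab}\big(A^{2b}e_{a+1}-A^{-2b}e_{a-1}\big)$$
is nonzero. If $r\nmid a$, the vectors $e_{a\pm1}$ are orthogonal, and they do not both vanish since $r>2$. If $r\mid a$, then $e_{a-1}=-e_{a+1}\neq0$ and $b$ is prime to $r$. In this case $A^{4b}\ne-1$, so $A^{2b}+A^{-2b}\neq0$. ∎

### 2.6. A state with an essential loop

If $x$ is odd and consists of $N$ contractible loops and $m$ copies of $\gamma$, set
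$$\Psi(x)=w(x)Z(x)=w(x)\,d^{N}Z(\gamma)^m.$$
Set $\Psi(x)=0$ for all other $x$. Each matrix entry $\Psi_{ij}$ is a vector in $V_L^{\mathrm{odd}}$. Define a state by
$$\rho_L(B)=\frac{\sum_{i,j}\langle\Psi_{ij},B\,\Psi_{ij}\rangle}{\sum_{i,j}\|\Psi_{ij}\|^2}.$$
Its diagonal is a translation invariant probability measure $\mu_L$, with $\mu_L(x)$ proportional to the squared Hilbert-Schmidt norm $\|\Psi(x)\|^2$.

**Lemma 2.7.** *There is a constant $C$, independent of $L$, such that $\|\Psi(x^f)\|\le C\|\Psi(x)\|$ for all $x$ and all faces $f$.*

*Proof.* Let $x$ be odd. At most three loops of $x$ meet the hexagon $f$, and the same is true of $x^f$. All other loops are common to the two configurations. So $w\,d^N$ changes by a bounded factor.

If some essential loop avoids $f$, then the slope is unchanged and $m$ changes by at most $3$. Otherwise $m\le3$ in both configurations. Let $s(\gamma)$ be the spectral radius of $Z(\gamma)$. By lemma 2.5 it takes finitely many positive values, and
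$$s(\gamma)^m\le\|Z(\gamma)^m\|\le\sqrt r\,s(\gamma)^m.$$
This gives the bound in both cases. ∎

## 3. Gaps and correlations

The gap will enter only through the decay of correlations. This consequence is due to Hastings [H1], see also [HK, NS]. We include a proof by the standard method, because we need a version for degenerate ground spaces with explicit dependence on the supports.

**Definition 3.1.** Fix $\kappa,J>0$. A Hamiltonian $H=\sum_Yh_Y$, with $h_Y$ supported on a finite set $Y$ of edges, is *local* if
$$\sum_{Y\ni e}\|h_Y\|\,|Y|\,e^{\kappa\,\mathrm{diam}\,Y}\le J\quad\text{for every edge } e.$$
In a family of local Hamiltonians the constants $\kappa$ and $J$ are fixed.

Suppose $B$ and $B'$ are supported on sets $Y$ and $Y'$ at distance $s\ge1$, and let $B(t)=e^{iHt}Be^{-iHt}$. The Lieb-Robinson bound [HK, H2] states that
$$\|[B(t),B']\|\le2\|B\|\|B'\|\,|Y|\,e^{-\kappa s}\big(e^{2J|t|}-1\big). \tag{3.1}$$

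**Lemma 3.2.** *Let $H$ be local with spectrum in $[0,\Delta/4]\cup[\Delta,\infty)$, and let the spectral projection $P$ of $[0,\Delta/4]$ have rank $D$. There are $C$ and $\xi$, depending only on $\kappa,J,\Delta$, such that*
$$\|PBB'P-PBPB'P\|\le CD\,\|B\|\|B'\|\,|Y|\,e^{-s/\xi}.$$
*The factor $D$ may be omitted if $HP=0$.*

*Proof.* Take $\|B\|=\|B'\|=1$. The function
$$\chi(E)=\frac12+\frac{i}{2\pi}\,\mathrm{p.v.}\!\int e^{-t^2/2s}\,e^{-i(E-\Delta/2)t}\,\frac{dt}{t}$$
is the distribution function of a Gaussian with mean $\Delta/2$ and variance $1/s$. It is within $e^{-s\Delta^2/32}$ of $0$ for $E\le\Delta/4$, and within the same distance of $1$ for $E\ge3\Delta/4$.

Let $\phi,\phi'$ be unit eigenvectors with eigenvalues $E,E'\in[0,\Delta/4]$. Since $B$ and $B'$ commute,
$$\frac{i}{2\pi}\int e^{-t^2/2s+i\Delta t/2}\langle\phi,[B(t),B']\phi'\rangle\frac{dt}{t}=\langle\phi,B\chi(H-E)B'\phi'\rangle-\langle\phi,B'\chi(E'-H)B\phi'\rangle.$$
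The right side differs from $\langle\phi,B(1-P)B'\phi'\rangle$ by at most $2e^{-s\Delta^2/32}$. On the left, the range $|t|\le\kappa s/4J$ contributes $O(|Y|e^{-\kappa s/2})$ by (3.1). The remaining range contributes $O(e^{-\kappa^2s/32J^2})$ because of the Gaussian factor.

This bounds every matrix entry of $PB(1-P)B'P$ in an eigenbasis. If $HP=0$, it applies to all unit vectors in the range of $P$. ∎

**Definition 3.3.** A translation invariant state $\omega$ on the infinite lattice has *finite correlation length* if there are $C$ and $\xi\ge1$ with the following property. For all operators $B,B'$ with finite supports $Y,Y'$ there is a number $m(B,B')$ such that, for all $q$,
$$|\omega(B\,\tau_qB')-m(B,B')|\le C\,\|B\|\|B'\|\,|Y|\,e^{-\mathrm{dist}(Y,\,Y'+q)/\xi}.$$

A state on the infinite lattice is a *gapped ground state* if the Hamiltonian in its GNS representation is nonnegative and has $0$ as a simple isolated eigenvalue, with the state as eigenvector. The proof of lemma 3.2 applies in that representation. So a translation invariant gapped ground state has finite correlation length, with $m(B,B')=\omega(B)\omega(B')$. Definition 3.3 also allows mixtures of such states.

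**Lemma 3.4.** *Let $\omega$ have finite correlation length and diagonal measure $\mu$. If an event $E$ depends only on the edges in a finite set $Y$, then*
$$\mu(E\cap\tau_qE)\ge\mu(E)^2-C\,|Y|\,e^{-\mathrm{dist}(Y,\,Y+q)/\xi}.$$

*Proof.* Average the indicator functions $\tau_q1_E$ over a large box of values of $q$. The mean square of this average is at least $\mu(E)^2$, and it tends to $m(1_E,1_E)$ as the box grows. Hence $m(1_E,1_E)\geq\mu(E)^2$. ∎

## 4. Loop gases in the plane

In this section $d$ is any nonzero complex number and $w$ is any local weight.

A loop configuration in the plane is the set of boundaries between the colors in a coloring of the faces by $+$ and $-$. There are two such colorings. We lift measures on loop configurations to colorings by choosing each of the two with probability $1/2$. Flipping $\partial F$ then corresponds to changing the colors of the faces in $F$.

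A *strand* is a path of occupied edges. Its two *shores* are the sequences of faces on its left and on its right. Consecutive faces of a shore are equal or adjacent, each shore has a single color, and the two shores have opposite colors. Any segment of a shore, read in either direction, is again a shore.

Let $\Omega$ be the set of loop configurations with at most one infinite component. It is preserved by the maps $x\mapsto x^F$. After adding a point at infinity, we regard an element of $\Omega$ as a family of disjoint loops on the sphere.

**Lemma 4.1.** *Let $\mu$ be a translation invariant probability measure on loop configurations. Suppose that for some $c>0$ we have $\mu(E^f)\ge c\,\mu(E)$ for all events $E$ and faces $f$. Then $\mu(\Omega)=1$.*

*Proof.* The lifted measure is an invariant site percolation with finite energy on the triangular lattice. By the theorem of Burton and Keane [BK], [LP, Theorem 7.9], there is almost surely at most one infinite cluster of each color.

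Suppose there are two infinite components $\gamma_1,\gamma_2$. The shore of $\gamma_2$ which faces away from $\gamma_1$ is separated by $\gamma_2$ from both shores of $\gamma_1$. One of those has the same color, so there are two infinite clusters of that color. ∎

Let $\Lambda_n$ be the parallelogram with corners at the centers of the faces $(\pm n,\pm n)$. A configuration meets it in closed loops and arcs. For $F$ in its interior, let $U_n(F)$ be the event that at most one of these arcs meets a face of $F$. Every $x\in\Omega$ lies in $U_n(F)$ for all large $n$. Hence
$$\mu(U_n(F))\to1\quad\text{whenever }\mu(\Omega)=1. \tag{4.1}$$

For $x\in\Omega$ put
$$R_F(x)=d^{\,N(x^F)-N(x)}\,\frac{w(x^F)}{w(x)},$$
where $N$ now counts the components which meet a face of $F$. Only finitely many factors of $w$ contribute to the ratio.

**Definition 4.2.** A *planar loop gas* is a translation invariant probability measure $\mu$ on $\Omega$ such that $d\mu(x^F)=|R_F(x)|^2d\mu(x)$ for all finite $F$. Its *state* $\omega$ is given by
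$$\omega(\theta X_F)=\int\theta\,R_F\,d\mu$$
for local diagonal operators $\theta$. If $X_F$ is replaced by the flip of a finite edge set which is not a boundary, the value is $0$.

This is the infinite volume form of the wave function $w(x)\,d^{\#\text{loops}}$. Conditionally on the edges outside a disk, $\omega$ is the vector state with these amplitudes. When $w=t^{|x|}$, the measure $\mu$ is a Gibbs measure of the loop $\mathrm O(|d|^2)$ model with edge weight $|t|^2$.

For a single face, $|R_f|$ is bounded away from $0$ and $\infty$. So there is $c_0>0$, depending only on $d$ and $w$, with the following property. If $E'$ is obtained from an event $E$ by prescribing the colors on a fixed finite set $S$, then the lifted measure satisfies
$$\mu(E')\ge c_0^{|S|}\mu(E). \tag{4.2}$$
To see this, divide $E$ into $2^{|S|}$ parts according to the colors on $S$, and apply definition 4.2 to the largest part.

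### 4.3. The surgery operator

Suppose exactly four legs of a face $f$ are occupied. There are two ways to complete the configuration on the hexagon. They realize the two planar pairings of the four legs, and $X_f$ exchanges them. Let $Q_f$ be the projection onto configurations with exactly four occupied legs at $f$, and set
$$O_f=Q_f\big((1+|d|^2)X_f-2\operatorname{Re}d\big).$$
Let $w_f$ be the product of the factors of $w$ which depend on an edge of $\partial f$, viewed as a diagonal operator. Put $\widetilde O_f=\overline{w}_f^{\,-1}O_f\,w_f^{-1}$.

Let $J_{f,g}$ be the event that $f$ and $g$ each have exactly four occupied legs, and that these legs are joined on the sphere, outside the two hexagons, by four strands running from $f$ to $g$. The relation between plaquette flips and this event goes back to [TTSN], and it is developed further in [DN]. The constant term in $O_f$ is chosen so that no other configurations contribute.

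**Proposition 4.4.** *Let $d\ne\pm1$. There is $c>0$ such that, for every planar loop gas and all $f,g$ sufficiently far apart,*
$$c\,\mu(J_{f,g})\le\omega(\widetilde O_f\widetilde O_g)\le c^{-1}\mu(J_{f,g}).$$
*If $w=1$ then $\omega(O_fO_g)=|d^2-1|^2\mu(J_{f,g})$.*

*Proof.* Condition on all edges outside $\partial f\cup\partial g$. We may assume that both faces have four occupied legs. The conditional state is the vector $w_fw_g\,\phi\in\mathbb C^2\otimes\mathbb C^2$, where each entry of $\phi$ is $d$ raised to the number of loops which meet $f$ or $g$. The conditional expectation of $\widetilde O_f\widetilde O_g$ is
$$\frac{\langle\phi,(O\otimes O)\phi\rangle}{\|w_fw_g\,\phi\|^2},\qquad O=\begin{pmatrix}-2\operatorname{Re}d&1+|d|^2\\1+|d|^2&-2\operatorname{Re}d\end{pmatrix}.$$

Suppose that $J_{f,g}$ fails, so that two legs of $f$ are joined to each other outside the hexagons. Each completion at $g$ induces a planar pairing of the four legs of $f$ which contains this pair. One pair determines such a pairing, so it is the same for both completions. Therefore $\phi=u\otimes v$, where $u$ is $(d,1)$ or $(1,d)$. Since $\langle u,Ou\rangle=0$, the numerator vanishes.

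Suppose that $J_{f,g}$ holds. There are two loops when the pairings at $f$ and $g$ match, and one loop otherwise. After ordering the completions at $g$ suitably,
$$\phi=d\begin{pmatrix}d&1\\1&d\end{pmatrix}=d\big((d+1)\,\epsilon_+\otimes\epsilon_++(d-1)\,\epsilon_-\otimes\epsilon_-\big),\qquad\epsilon_\pm=\tfrac1{\sqrt2}(1,\pm1).$$
We have $O\epsilon_+=|d-1|^2\epsilon_+$ and $O\epsilon_-=-|d+1|^2\epsilon_-$. Thus
$$\langle\phi,(O\otimes O)\phi\rangle=|d|^2\big(|d+1|^2|d-1|^4+|d-1|^2|d+1|^4\big)=|d^2-1|^2\|\phi\|^2.$$
Since $|w_fw_g|$ is bounded above and below, integration gives the result. ∎

### 4.5. Drawing four strands

Let $\pi(\ell)$ be the probability that some shore runs from the face $0$ to a face at distance $\ell$.

**Proposition 4.6.** *There is a constant $C_1$, depending only on $d$ and $w$, with the following property. Let a planar loop gas have finite correlation length $\xi$. Let $K$ be a power of $2$, and put $\delta=1/(16K^2\xi)$. If $\ell$ is sufficiently large and $\pi(\ell)\ge e^{-\delta\ell}$, then there are faces $f,g$ at distance at least $K\ell$ with*
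$$\mu(J_{f,g})\ge e^{-C_1\ell}.$$

*Proof.* We find one block crossed by a strand, repeat it in four rows, and splice the rows together.

*One block.* Stop a shore starting from $0$ when it first reaches the boundary of $[-\ell,\ell]^2$. Keep only the part after its last visit to the coordinate axis parallel to the side which it reaches. There are at most $4(2\ell+1)^2$ choices for that side and the two endpoints. Exchanging the coordinates is a symmetry of the lattice, so we may assume that the most likely choice is a horizontal crossing.

By translation invariance there is then an integer $h$, with $|h|\le2\ell$, for which the event
$$E_0=\{\text{a shore runs from }(0,0)\text{ to }(\ell,h)\text{ inside }[0,\ell]\times[-2\ell,2\ell]\}$$
has probability at least $\pi(\ell)/(4(2\ell+1)^2)$. Put $a=\mu(E_0)/2$. For large $\ell$ we have $a\ge e^{-2\delta\ell}$.

*Four rows.* Let $s=\lfloor\ell/K\rfloor$, $z=(\ell+s,h)$ and $y=(0,10\ell)$. Define
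$$E=\bigcap_{i=0}^{3}\ \bigcap_{j=0}^{K-1}\tau_{iy+jz}E_0 .$$
This event is obtained from $E_0$ by repeatedly intersecting an event with one of its translates. The translations are $z,2z,\dots,(K/2)z$, followed by $y$ and $2y$.

At each step the two supports have size $O(K\ell^2)$ and are at distance at least $s-2$. The error in lemma 3.4 is therefore $O(K\ell^2e^{-\ell/K\xi})$. On the other hand
$$a^{4K}\ge e^{-8K\delta\ell}=e^{-\ell/2K\xi},$$
so the error is less than $a^{4K}$ for large $\ell$. Let $b_n$ be the probability after $n$ steps. Then $b_0=2a$ and $b_{n+1}\ge b_n^2-a^{4K}$. By induction $b_n\ge2a^{2^n}$ as long as $2^n\le4K$. In particular $\mu(E)\ge a^{4K}\geq e^{-\ell}$.

*Splicing.* Assign the color $(-1)^i$ to row $i$. On the event $E$, each block contains a strand, and one of its two shores has the color of the row. That shore stays within distance $1$ of the block, and its ends are within distance $1$ of the two marked endpoints.

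Join the right endpoint of each block to the left endpoint of the next by a horizontal segment of length $s$. Give the color of the row to all faces within distance $1$ of these segments, or of the two extreme endpoints of the row. In each column, the faces used by a row lie in an interval of length $4\ell+2$, and consecutive rows are offset by $10\ell$. So different rows do not interfere, and each row is now traversed by a path of its own color.

Let $f=(-5,15\ell)$. Start from its four consecutive neighbors
$$f+(0,1),\quad f+(-1,1),\quad f+(-1,0),\quad f+(0,-1).$$
Move vertically to the heights $20\ell,\ 30\ell,\ 0,\ 10\ell$ respectively, and then horizontally to the first endpoint of the row at that height. These four paths are disjoint. Give each one the color of its row, and give the remaining two neighbors of $f$ the color of $f+(0,-1)$. The neighbors of $f$ now form four arcs of alternating colors, so exactly four legs of $f$ are occupied.

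Make the same construction, rotated by a half turn, at the other end of the rows. This produces a face $g$ at distance at least $K\ell$ from $f$. Each of the four arcs around $f$ is joined to a neighbor of $g$ by a path of a single color which avoids $f$.

Suppose that two legs of $f$ were joined by a strand outside the two hexagons. Together with a chord of $f$, this strand would form a simple closed curve on the sphere, with at least one of the four arcs on each side. The face $g$ and its neighbors would lie on one side. The path starting on the other side would have to cross an occupied edge, which is impossible for a path of a single color. So $J_{f,g}$ holds.

The set of recolored faces does not depend on the configuration. The segments account for at most $12\ell+O(K)$ faces, and the two ends for $80\ell+O(1)$. For large $\ell$ the total is at most $100\ell$. By (4.2),
$$\mu(J_{f,g})\ge c_0^{100\ell}e^{-\ell}.\qquad∎$$

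**Theorem 4.7.** *Let $d\ne0,\pm1$, and let $w$ be any local weight. If a planar loop gas has finite correlation length, then there is $\delta>0$ such that $\pi(\ell)\le e^{-\delta\ell}$ for all large $\ell$.*

*Proof.* Suppose that the hexagon $g$ lies outside $\Lambda_n$ and that $J_{0,g}$ holds. Then four disjoint strands run from the face $0$ to the boundary of $\Lambda_n$, so $U_n(\{0\})$ fails. By (4.1), $\mu(J_{0,g})\to0$ as $g\to\infty$.

Proposition 4.4 now shows that $m(\widetilde O_0,\widetilde O_0)=0$. Combining it with definition 3.3 gives a constant $C'$ such that
$$\mu(J_{f,g})\le C'e^{-\mathrm{dist}(f,g)/\xi}$$
for all $f,g$. Choose a power of two $K>C_1\xi$, and let $\delta$ be as in proposition 4.6. If $\pi(\ell)\ge e^{-\delta\ell}$ for arbitrarily large $\ell$, then $e^{-C_1\ell}\le C'e^{-K\ell/\xi}$ for these $\ell$. This is impossible. ∎

The next statement contains the range of parameters considered in [TTSN], namely $t=1$ and $1<d\le\sqrt2$.

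**Corollary 4.8.** *Let $d\ne\pm1$ with $1\le|d|\le\sqrt2$, and let $w=t^{|x|}$ with $1/\sqrt2\le|t|^2\le1$. Then no planar loop gas is a gapped ground state of a local Hamiltonian.*

*Proof.* Glazman, Harel and Zelesko [GHZ, Theorem 2] consider the loop $\mathrm O(n)$ model with $n\in[1,2]$ and edge weight in $[1/\sqrt2,1]$. They prove that in every translation invariant Gibbs measure, each face is almost surely surrounded by infinitely many loops.

A loop which surrounds $0$ and whose inner shore contains $(j,0)$ has a shore running from $(j,0)$ to distance $j$. If the state were a gapped ground state, theorem 4.7 and the Borel-Cantelli lemma would show that only finitely many loops surround $0$. ∎

## 5. Gaplessness

We return to the torus and to the values of $d$ in section 2.2. The first lemma makes no reference to a Hamiltonian.

**Lemma 5.1.** *Every weak limit $\omega$ of the states $\rho_L$, as $L\to\infty$, is the state of a planar loop gas.*

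*Proof.* Let $\mu$ be the diagonal measure of $\omega$. It is translation invariant, and by lemma 2.7 it satisfies the hypothesis of lemma 4.1. So $\mu(\Omega)=1$.

Fix $F$ and $n$, and let $L$ be large. On the event $U_n(F)$, the configurations $x$ and $x^F$ have the same arcs in $\Lambda_n$, except for at most one arc, whose endpoints are unchanged. They therefore induce the same pairing of the boundary points of this disk. It follows that
$$\Psi(x^F)=R_F(x)\Psi(x),$$
where $R_F$ is computed by counting the closed loops in $\Lambda_n$. This local function agrees with the planar $R_F$ on $\Omega\cap U_n(F)$.

Outside $U_n(F)$ we use the bound $\|\Psi(x^F)\|\le C^{|F|}\|\Psi(x)\|$ from lemma 2.7. For a local diagonal $\theta$ this gives
$$\rho_L(\theta X_F)=\int_{U_n(F)}\theta\,R_F\,d\mu_L+O\big(1-\mu_L(U_n(F))\big),$$
$$\int\theta(x^F)\,d\mu_L(x)=\int_{U_n(F)}\theta\,|R_F|^2\,d\mu_L+O\big(1-\mu_L(U_n(F))\big).$$
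Let $L\to\infty$ and then $n\to\infty$. By (4.1) we obtain the two formulas of definition 4.2. The flip of a finite edge set which is not a boundary violates a vertex constraint, so it contributes $0$. ∎

**Theorem 5.2.** *Let $k\ge2$ and let $w$ be any local weight. If $H_L$ is a family of local Hamiltonians on $T_L$ with ground space $V_L$, then the spectral gap of $H_L$ tends to $0$ as $L\to\infty$.*

*More generally, there are no $\Delta>0$ and local Hamiltonians $H_L$, along any sequence $L\to\infty$, with spectrum in $[0,\Delta/4]\cup[\Delta,\infty)$ and with the spectral projections $P_L$ of $[0,\Delta/4]$ satisfying $\|P_L-\Pi\|\to0$.*

*Proof.* It suffices to prove the second statement. Suppose that such Hamiltonians exist. For large $L$ the rank of $P_L$ is $\dim V_L\le\dim S_k$. By lemma 3.2,
$$\|\Pi BB'\Pi-\Pi B\,\Pi B'\Pi\|\le\|B\|\|B'\|\big(C|Y|e^{-s/\xi}+\varepsilon_L\big), \tag{5.1}$$
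where $\varepsilon_L=5\|P_L-\Pi\|\to0$.

Pass to a subsequence along which $\rho_L$ converges to a state $\omega$. By (2.1), the number $\rho_L(B\,\Pi\,\tau_qB')$ is independent of $q$. Taking $m(B,B')$ to be a limit point of these numbers, we see from (5.1) that $\omega$ has finite correlation length. By lemma 5.1 and theorem 4.7, $\pi(\ell)$ decays exponentially.

We contradict this by a rescaling argument of a type familiar in percolation theory [K]. Here it is applied to the smallest eigenvalue of an operator in place of a probability.

For $\ell\le L/100$, let $C_\ell(u)$ be the event that some shore joins a face within distance $\ell$ of $u$ to a face at distance $2\ell$ from $u$. It depends only on edges within distance $2\ell+1$ of $u$. The operator $\Pi\,1_{C_\ell(u)}\Pi$ preserves $V_L^{\mathrm{odd}}$, and by (2.1) it does not depend on $u$. Let $M_\ell\geq0$ be its restriction to $V_L^{\mathrm{odd}}$, and let $\lambda(\ell)$ be the smallest eigenvalue of $M_\ell$. Put $\eta=10^{-6}$.

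Suppose first that $L/1000<\ell\le L/100$. The torus is covered by at most $10^6$ balls of radius $\ell$. Every odd configuration has an essential loop, so it lies in $C_\ell(u)$ for the center $u$ of one of these balls. Hence $10^6M_\ell\ge1$, and
$$\lambda(\ell)\ge\eta. \tag{5.2}$$

Now let $10\ell\le L/100$. A shore realizing $C_{10\ell}(0)$ passes within distance $\ell$ of one of the $80$ points $u\in\ell\mathbb Z^2$ of norm $10\ell$. It also passes within distance $\ell$ of one of the $160$ points $u'\in\ell\mathbb Z^2$ of norm $20\ell$. Then both $C_\ell(u)$ and $C_\ell(u')$ occur, and their supports are at distance at least $4\ell$. Summing over $u,u'$ and applying (5.1) gives the operator inequality
$$M_{10\ell}\le12800\,\big(M_\ell^2+C\ell^2e^{-4\ell/\xi}+\varepsilon_L\big).$$
Evaluating on an eigenvector of $M_\ell$ with eigenvalue $\lambda(\ell)$, we get
$$\lambda(10\ell)\le12800\,\big(\lambda(\ell)^2+C\ell^2e^{-4\ell/\xi}+\varepsilon_L\big).$$

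Since $12800\,\eta<1/2$, there is $\ell_0$ such that, for all large $L$ and $\ell\ge\ell_0$, the inequality $\lambda(\ell)<\eta$ implies $\lambda(10\ell)<\eta$. Iterating this would contradict (5.2). So $\lambda(\ell)\ge\eta$ whenever $\ell_0\le\ell\le L/100$.

The state $\rho_L$ is supported on $V_L^{\mathrm{odd}}$, so $\mu_L(C_\ell(0))\ge\eta$. Fix $\ell\ge\ell_0$ and let $L\to\infty$. Then
$$(2\ell+1)^2\,\pi(\ell)\ge\mu(C_\ell(0))\ge\eta,$$
which contradicts the exponential decay of $\pi$. ∎

*Remark.* The first statement of theorem 5.2 also holds when no projector is imposed, that is, with $\mathrm{TL}(T^2)$ in place of $S_k$, for every $d\ne0,\pm1$. Replace $Z$ by the linear map which sends the multi-curves without contractible components to orthonormal vectors. Lemma 2.7 is then immediate. The dimension of the ground space is no longer bounded, but the last sentence of lemma 3.2 makes this irrelevant.

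### 5.3. Relation to level one

The condition $k\ge2$ is used only through the factor $|d^2-1|^2$ in proposition 4.4. When $d=\pm1$, the amplitude of a surgery does not depend on how the strands are connected far away. Long loops are then invisible to the operator $O_f$, and the toric code and the double semion model have both long loops and a gap. So for $w=1$, the loop gas space is the ground space of a gapped local Hamiltonian if and only if $k=1$.

### 5.4. Summary

A gap forces the loops to be short when $d\neq\pm1$, and it forces them to be long when the ground space contains the odd sector of the torus. Together these facts rule out the orthonormal honeycomb loop gas at every non-Abelian level, whatever nonvanishing local weights are chosen.

The proof gives no rate at which the gap closes. It does not treat the fully packed square lattice model of [F], or perturbations which move the ground space a definite distance away from $V_L$. We expect that under the first hypothesis of theorem 5.2 the gap is bounded by a negative power of $L$.
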